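\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amsfonts}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathbb{A}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[General diagonal quartic surfaces]{A short proof of Bright's
theorem on general diagonal quartic surfaces}
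\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Bright's theorem that a general
diagonal quartic surface has no Brauer--Manin obstruction to the Hasse
principle. We also correct its list of exceptional primes: $7$ can be
removed, and a counterexample shows that $3$ must be added.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^3_\Q$ be the surface
\begin{equation}\label{eq:X}
a_0X_0^4+a_1X_1^4+a_2X_2^4+a_3X_3^4=0,
\end{equation}
with all $a_j$ non-zero. Diagonal quartic equations over a field are
\emph{equivalent} if they agree up to a common scalar, the order of the
variables, and fourth powers in the coefficients. We take the $a_j$ to
be fourth-power-free integers with greatest common divisor $1$, and put
$\theta=a_0a_1a_2a_3$. The \emph{reduction} of $X$ at $p$ is given
by~\eqref{eq:X} read modulo $p$.

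\begin{theorem}\label{thm:main}
Write $H=\langle -1,\,4,\,a_j/a_k\rangle\subset\Q^\times/(\Q^\times)^4$.
Assume that:
\begin{enumerate}
\item\label{c:loc} $X$ has a point over every completion of $\Q$;
\item\label{c:235} none of $2,3,5$ belongs to $H$;
\item\label{c:256} $H$ has order $256$;
\item\label{c:p} an odd prime $p$ divides exactly one $a_j$, and occurs
in it with odd exponent.
\end{enumerate}
Then $|\Br X/\Br\Q|=2$. Moreover, $X$ has no Brauer--Manin obstruction
to the existence of rational points, except possibly when
$p\in\{3,11,17,41\}$ and the reduction of $X$ at $p$ is equivalent to
$x^4+y^4+z^4=0$.
\end{theorem}

\begin{remark}
Bright \cite[Theorem~1.1]{B} states this with $\{7,11,17,41\}$ in place
of $\{3,11,17,41\}$. In that form the second conclusion is false:
Section~\ref{sec:ex} gives a counterexample with $p=3$, which we have
not seen noted elsewhere. Theorem~\ref{thm:main} contains all of
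Bright's statement apart from the case that fails (the second
conclusion, for $p=3$ and reduction $x^4+y^4+z^4=0$), and it needs no
exception at $7$.
\end{remark}

The proof in \cite{B} has three substantial inputs. The equality
$\Br X=\ker(\Br X\to\Br\Xb)$ is quoted from Ieronymou, Skorobogatov and
Zarhin \cite{ISZ}; it rests on Mizukami's isomorphism with a Kummer
surface and on Ieronymou's study of $2$-torsion \cite{I1}. The group
$\HH^1(\Q,\Pic\Xb)$ is read from the machine-computed tables of
\cite{Bthesis}. The primes $p<114$ are handled by a computer search.
Since then the transcendental Brauer group has been determined
completely \cite{IS,GS}, and the local argument for large $p$ has been
generalised \cite{Bbad,S}.

Our proof uses none of these results. Its main point is that the whole
Brauer group can be bounded at once, without separating algebraic from
transcendental classes. The computer search is replaced by a symmetry
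argument and a table of eight small integers.

Several ideas are borrowed. The quaternion algebra, its evaluation
modulo $p$ and the curves of genus $5$ in Section~\ref{sec:obs} are
Bright's \cite{B}. Gvirtz and Skorobogatov \cite{GS} applied the
theorems of Pham and Weil recalled below to Brauer groups. Our use of
inertia is an arithmetic analogue of the treatment of generic diagonal
surfaces in \cite{GS2}. Odd torsion is restricted by ramification in
\cite[Theorem~C]{I2}, and by a Frobenius element at $5$ in
\cite[Proposition~2.1]{ISZ}. The counterexample uses Santens's device
\cite{S} of changing an obstruction by multiplying a coefficient by a
square.

\subsection{Background}

We refer to \cite{CTS} for generalities on Brauer groups. The set
$X(\ad_\Q)^{\Br}$ consists of those $(x_v)\in\prod_vX(\Q_v)$ with
$\sum_v\inv_v\alg(x_v)=0$ for every $\alg\in\Br X$. This condition
depends only on $\alg$ modulo $\Br\Q$. An everywhere locally soluble
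$X$ has a Brauer--Manin obstruction when $X(\ad_\Q)^{\Br}$ is empty.

Let $F$ be the Fermat surface $\sum X_j^4=0$, a K3 surface with good
reduction away from $2$. The group $G=\mu_4^4/\mu_4$ acts on $F$ over
$\Q(i)$; let $u_j\in G$ multiply $X_j$ by $i$. We identify a character
of $G$ with the vector $e\in(\Z/4)^4$, of sum zero, such that
$u_j\mapsto i^{e_j}$. The holomorphic $2$-form $\omega$ on $F$
transforms by $\delta=(1,1,1,1)$.

Let $\Lambda=\HH_2(F(\C),\Z)$, a unimodular lattice of rank $22$. Let
$h\in\Lambda$ be the class of a plane section, and put $\Pi=h^\perp$.
For each prime $\ell$, the Galois group of $\Q$ acts on
$\Lambda\otimes\Z_\ell=\HH^2(\bar F,\Z_\ell(1))$ by a representation
$\rho$, unramified at the primes not dividing $2\ell$. We need three
classical facts about this one surface.
\begin{itemize}
\item[(F1)] (Pham \cite[Theorem~1]{P}; see \cite[\S2.2]{GS}.) As a
$\Z[G]$-module, $\Pi$ is generated by a single element $\gamma$.
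\item[(F2)] (See \cite[Lemma~1]{PSD}.) The $48$ lines on $F$, all
defined over $\Q(\mu_8)$, span a sublattice of $\Lambda$ of rank $20$.
Over $\C$ its orthogonal complement is therefore spanned by $\omega$
and $\bar\omega$, with characters $\pm\delta$.
\item[(F3)] (Weil \cite{W}; see also \cite{PSD,GS}.) Let $r\ne\ell$ be
a prime with $r\equiv1\pmod4$, and write $r=\pi\bar\pi$ in $\Z[i]$. On
that complement, each eigenvalue of $\rho(\mathrm{Frob}_\pi)$ is of the
form $\pm(\pi/\bar\pi)^{\pm1}$.
\end{itemize}
The eigenvalues in (F3) are the numbers $\tau^4/r^2$, where $\tau$ is a
quartic Gauss sum over $\F_r$.

\subsection{Outline of the proof}

Section~\ref{sec:br} shows that $|\Br X/\Br\Q|\le2$. By
condition~(\ref{c:256}), the inertia groups at odd primes generate the
action of $G$ on the $2$-adic cohomology of $\Xb$. So the $2$-primary
part is bounded by the order of $\gamma$ in the coinvariants
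$\Lambda_G$, and a single line on $F$ shows that this order divides
$2$. The odd part is excluded by a Frobenius element at $5$ or $13$.

Section~\ref{sec:obs} produces a quaternion algebra whose invariant at
$p$ is not constant. That invariant is a sign attached to the isotropic
vectors of a ternary quadratic form over $\F_p$, and reflections change
the sign in a known way.

\section{The Brauer group}\label{sec:br}

In this section we assume conditions (\ref{c:235})--(\ref{c:p}). The
quotient $F/\langle u_j\rangle$ is $\P^2$, so every class fixed by
$u_j$ is a rational multiple of $h$. Hence
\begin{equation}\label{eq:norm}
(1+u_j+u_j^2+u_j^3)\,\Pi=0\qquad(0\le j\le 3).
\end{equation}

\begin{lemma}\label{lem:coinv}
The image of $\Pi$ in the group of coinvariants $\Lambda_G$ has order
at most $2$.
\end{lemma}

\begin{proof}
The image is generated by $\gamma$, and $4\gamma=0$ in $\Lambda_G$
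by~\eqref{eq:norm}.

Squaring the coordinates maps $F$ to the quadric $\sum Y_j^2=0$. Let
$D,D'\in\Lambda$ be the pull-backs of its two rulings, so that
$D+D'=2h$. Each $u_j$ induces a reflection of the quadric, which
exchanges the rulings. Thus $\eta=D-h$ satisfies $u_j\eta=-\eta$. The
line $L\colon X_0=\zeta X_1,\ X_2=\zeta X_3$, where $\zeta^4=-1$, maps
to a line on the quadric, so we may suppose that $D\cdot L=0$. Then
$\eta\cdot L=-1$, and the class $z=u_0L-L\in\Pi$ has $\eta\cdot z=2$.

Write $z=\sum_{g\in G}m_g\,g\gamma$, and let $n_k$ be the sum of the
integers $m_g$ with $\delta(g)=i^k$. Since $z$ is algebraic,
\[
0=\int_z\omega=(n_0+in_1-n_2-in_3)\int_\gamma\omega .
\]
The last integral is non-zero, since otherwise all periods of $\omega$
would vanish. So $n_0=n_2$ and $n_1=n_3$. Now
\[
2=\eta\cdot z=(n_0-n_1+n_2-n_3)(\eta\cdot\gamma)
 =2(n_0-n_1)(\eta\cdot\gamma),
\]
so $n_0+n_1$ is odd. In $\Lambda_G$ we have $0=z=2(n_0+n_1)\gamma$, and
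therefore $2\gamma=0$.
\end{proof}

Choose fourth roots $\alpha_j$ of the $a_j$, and identify $\Xb$ with
$\bar F$ by $X_j\mapsto\alpha_jX_j$. Then
$\sigma\in\Gal(\bar\Q/\Q(i))$ acts on
$\HH^2(\Xb,\Z_\ell(1))=\Lambda\otimes\Z_\ell$ as
$c(\sigma)\rho(\sigma)$. Here the homomorphism $c$ sends $\sigma$ to
$(\sigma\alpha_j/\alpha_j)_j\in G$, or to its inverse, according to a
convention which will not matter. For a character $e$ of $G$, put
$a^e=\prod a_j^{e_j}\in H$. Then $\kappa_e=e\circ c$ is the quartic
Kummer character of $(a^e)^{\pm1}$. It is unramified above an odd prime
$r$ if and only if $4\mid v_r(a^e)$.

\begin{lemma}\label{lem:inertia}
If $e\ne0$, then $\kappa_e$ is ramified above some odd prime.
Equivalently, the images under $c$ of the inertia groups at odd primes
generate $G$.
\end{lemma}

\begin{proof}
Replacing $e$ by $2e$ if necessary, we may assume that $e$ has order
$2$, so that $a^e$ is a square. If its valuations at odd primes were
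all divisible by $4$, it would equal $1$ or $4$ in $H$. But $H$
consists of the $256$ expressions $\pm a^{e'}$, $\pm4a^{e'}$, with $e'$
a character of $G$, and condition~(\ref{c:256}) says that these are
distinct.
\end{proof}

\begin{proposition}\label{prop:upper}
The group $\Br X/\Br\Q$ has order at most $2$.
\end{proposition}

\begin{proof}
Let $S$ be the image of the composite
\[
\HH^2(X,\Q/\Z(1))\longrightarrow\HH^2(\Xb,\Q/\Z(1))=\Hom(\Lambda,\Q/\Z)
\longrightarrow\Hom(\Pi,\Q/\Z).
\]
As $\Xb$ is simply connected, the Hochschild--Serre spectral sequence
shows that the kernel of the first map comes from
$\HH^2(\Q,\Q/\Z(1))=\Br\Q$. The kernel of the second is
$h\otimes\Q/\Z$. The Kummer sequence gives a surjection
$\HH^2(X,\Q/\Z(1))\to\Br X$ which kills $\Pic X\otimes\Q/\Z$. Hence
$\Br X/\Br\Q$ is a quotient of the torsion group $S$.

\emph{The $2$-primary part.} Inertia at an odd prime acts on
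$\HH^2(\Xb,\Z_2(1))$ through $c$ alone, since $\rho$ is unramified
there. By Lemma~\ref{lem:inertia}, a Galois-invariant homomorphism
$\Lambda\to\Q_2/\Z_2$ therefore factors through $\Lambda_G$. By
Lemma~\ref{lem:coinv}, the $2$-primary part of $S$ has order at most
$2$.

\emph{The odd part.} Suppose that $S$ has an element of odd prime order
$\ell$. Let $R$ be the completion of $\Z[i]$ at a prime
$\lambda\mid\ell$. By (F1) and~\eqref{eq:norm}, $\Pi\otimes R$ is a
direct sum of $G$-eigenspaces $V_e$ of rank one, with $e\neq0$. The
restriction of $\rho$ to $\Gal(\bar\Q/\Q(i))$ commutes with $G$, so it
acts on $V_e$ by a character $\psi_e$. Our element gives an invariant
linear form $\Pi\otimes R\to R/\lambda$ which is non-zero on some
$V_e$. For this $e$,
\begin{equation}\label{eq:cong}
\kappa_e\psi_e\equiv1\pmod\lambda .
\end{equation}
Since $\mu_4$ injects into $R/\lambda$, the character $\kappa_e$ is
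unramified wherever $\psi_e$ is. If $e\ne\pm\delta$, then $\psi_e$ is
unramified at all odd primes by (F2), contradicting
Lemma~\ref{lem:inertia}. So $e=\pm\delta$ and $a^e=\theta^{\pm1}$. As
$\psi_e$ is unramified outside $2\ell$, we get $\theta=\pm2^m\ell^n$
modulo fourth powers. Condition~(\ref{c:p}) forces $\ell=p$, with $n$
odd. Squaring~\eqref{eq:cong} and applying (F3) gives
\[
(\pi/\bar\pi)^{\pm2}\equiv\leg{2^m\ell}{r}\pmod\lambda .
\]

If $\ell\ne5$, take $r=5$. The left side is $\xi=(-7\pm24i)/25$, and
$\xi-1$ and $\xi+1$ have norms $64/25$ and $36/25$. So $\ell=3$ and the
Legendre symbol is $-1$. If $\ell=5$, take $r=13$. The left side is
$(-119\pm120i)/169\equiv-1\pmod5$, so the symbol is again $-1$. In both
cases $2$ and $\ell$ are non-squares modulo $r$, so $m$ is even. Since
$\theta$, $-1$ and $4$ lie in $H$, so does $\ell\in\{3,5\}$. This
contradicts condition~(\ref{c:235}).
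\end{proof}

\section{The Brauer--Manin obstruction}\label{sec:obs}

Let $Y$ be the quadric $\sum a_jY_j^2=0$. Squaring the coordinates
gives a finite map $X\to Y$. We begin with Bright's algebra; note that
$\theta$ is not a square, by condition~(\ref{c:p}).

\begin{lemma}\label{lem:alg}
Let $[y_0:y_1:y_2:y_3]\in Y(\Q)$ and $f=\sum a_jy_jX_j^2$. Then the
quaternion algebra $\alg=(\theta,f/X_0^2)$ belongs to $\Br X$.
\end{lemma}

\begin{proof}
The rulings of $Y$ are defined over $\Q(\sqrt\theta)$ and are
conjugate. So the tangent plane $\sum a_jy_jY_j=0$ cuts out two
conjugate lines, and the divisor of $f/X_0^2$ is a norm from
$\Q(\sqrt\theta)$. A prime divisor occurring in it with odd
multiplicity must split over $\Q(\sqrt\theta)$, and then $\theta$ is a
square in its function field. Thus all residues of $\alg$ vanish, and
purity applies.
\end{proof}

Now let $q$ be an odd prime power and $\chi$ the quadratic character of
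$\F_q$. Consider a form $B(v,v')=\sum_{j=1}^3b_jv_jv'_j$ on $\F_q^3$,
with $d=b_1b_2b_3\ne0$. Call $v\ne0$ \emph{isotropic} if $B(v,v)=0$.
Parametrise the corresponding conic by a triple
$\Phi=(\Phi_1,\Phi_2,\Phi_3)$ of binary quadratic forms. Each isotropic
vector is then $v=k\Phi(s,t)$, with $k\in\F_q^\times$ unique up to
squares. Define its \emph{sign} to be $\eps(v)=\chi(k)$. The next lemma
is a form of the classical description of the spinor norm.

\begin{lemma}\label{lem:sign}
If $v,v'$ are non-proportional isotropic vectors, then
\begin{equation}\label{eq:sign}
\chi(B(v,v'))=\chi(2d)\,\eps(v)\,\eps(v').
\end{equation}
If $B(w,w)\ne0$, the reflection along $w$ multiplies $\eps$ by
$\chi(-dB(w,w))$.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:sign}, with $d$ the determinant of $B$, is unaffected
by changing basis or scaling $B$. So we may take $\Phi=(s^2,st,t^2)$
and $B(v,v)=2(v_1v_3-v_2^2)$. Then $d=2$ and
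$B(\Phi(s,t),\Phi(s',t'))=(st'-s't)^2$, which proves it.

If $v'$ is the reflection of $v$, then $B(v,v')=-2B(v,w)^2/B(w,w)$.
When this is non-zero, apply~\eqref{eq:sign}. Otherwise $v'=v$ and
$w^\perp$ is a hyperbolic plane, so $-dB(w,w)$ is a square.
\end{proof}

Call an isotropic vector \emph{good} if each of its coordinates is a
square, possibly zero. Thus good vectors are the $(x^2,y^2,z^2)$ coming
from $\F_q$-points of the curve
\[
C\colon\ b_1x^4+b_2y^4+b_3z^4=0 .
\]

\begin{lemma}\label{lem:both}
Suppose that $C(\F_q)\ne\emptyset$. There are good vectors of both
signs if $q>97$. The same holds if $q=p$ is prime, unless
$p\in\{3,11,17,41\}$ and $C$ is equivalent to $x^4+y^4+z^4=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sign}, the conclusion does not depend on $\Phi$, and we
may replace $C$ by an equivalent curve. The coordinate lines meet the
conic in six distinct points, so the sextic $\Phi_1\Phi_2\Phi_3$ has no
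repeated root. For $k\in\F_q^\times$, the three equations
$x_j^2=k\Phi_j(s,t)$ therefore define a smooth complete intersection in
$\P^4$, a curve of genus $5$. If $q>97$, then $q+1>10\sqrt q$, so this
curve has a point by the Hasse--Weil bound. That gives a good vector of
sign $\chi(k)$.

Now let $q=p\le97$. Lemma~\ref{lem:sign} gives two rules.
\begin{itemize}
\item[(a)] Negating the $j$th coordinate multiplies $\eps$ by
$\chi(-db_j)$.
\item[(b)] If $b_1=b_2=1$, exchanging the first two coordinates
multiplies $\eps$ by $\chi(-2b_3)$.
\end{itemize}

\emph{Suppose that $p\equiv3\pmod4$.} We may take
$(b_1,b_2,b_3)=(1,1,\pm1)$. Any isotropic vector becomes good on
negating its non-square coordinates.

If $b_3=-1$, take $\Phi(1,t)=(t^2-1,2t,t^2+1)$. By (a), the resulting
good vector has sign $\chi(t^2+1)$. This is $1$ for $t=0$, and $-1$
when $t^2+1$ is the least positive non-residue.

If $b_3=1$, no isotropic vector has a zero coordinate. By (a), the good
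vector obtained from $\Phi(s,t)$ has sign
$\chi(\Phi_1\Phi_2\Phi_3(s,t))$. For $p\ge19$ we have $p+1>4\sqrt p$,
so both of the genus $2$ curves $y^2=\pm\Phi_1\Phi_2\Phi_3(s,t)$ have
points, and both signs occur. For $p=7$, rule (b) reverses the sign of
a good vector. The primes $3$ and $11$ are excluded by hypothesis.

\emph{Suppose that $p\equiv1\pmod4$.} Negating a coordinate now
preserves goodness, so (a) finishes the proof unless the $b_j$ all lie
in one square class. In that case two of them agree modulo fourth
powers, and we may take $(b_1,b_2,b_3)=(1,1,b^2)$. If
$p\equiv5\pmod8$, rule (b) reverses the sign.

This leaves $p\in\{17,41,73,89,97\}$, where $2$ and $\iota=\sqrt{-1}$
are squares. Take
\[
\Phi(1,t)=\bigl(t^2-1,\ \iota(t^2+1),\ 2t/b\bigr).
\]
Then $\Phi(1,0)$ is good, of sign $1$. If $t^2-1$, $t^2+1$ and $t/b$
are all non-squares, then a non-square multiple of $\Phi(1,t)$ is good,
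of sign $-1$. Here are such values of $t$.
\[
\begin{array}{c|ccccc}
p&17&41&73&89&97\\ \hline
b\text{ a non-square}&2&4&4&5&4\\
b\text{ a square}&&&10&6&19
\end{array}
\]
The two blank entries are excluded by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say $p\mid a_0$, and take $b_j=a_j\bmod p$ for $j=1,2,3$. Since
$v_p(a_0)\le3$, a primitive $p$-adic solution of~\eqref{eq:X} cannot
have $X_1,X_2,X_3$ all divisible by $p$. So $C(\F_p)\ne\emptyset$. By
Lemma~\ref{lem:both}, for some power $q$ of $p$ there are good vectors
$v_+,v_-\in\F_q^3$ of opposite signs. Outside the exceptional cases we
can take $q=p$. Let $K$ be the unramified extension of $\Q_p$ with
residue field $\F_q$. Hensel's lemma gives integral points
$x_\pm\in X(K)$ with $X_0=1$ at which $(X_1^2,X_2^2,X_3^2)$ reduces to
$v_\pm$.

The conic has $p+1\ge4$ points over $\F_p$, so some isotropic
$w\in\F_p^3$ is proportional to neither $v_+$ nor $v_-$. Lift $(0,w)$
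to a point of $Y(\Q_p)$. By condition~(\ref{c:loc}) the quadric $Y$ is
everywhere locally soluble. By Hasse--Minkowski and weak approximation,
it has a rational point with $p$-integral coordinates reducing to
$(0,w)$. Form $f$ and $\alg$ from this point as in
Lemma~\ref{lem:alg}. Then $f(x_\pm)$ reduces to $B(w,v_\pm)\neq0$. As
$\theta$ has odd valuation in $K$, the Hilbert symbol is
\[
(\theta,f(x_\pm))_K=\chi(B(w,v_\pm))=\chi(2d)\,\eps(w)\,\eps(v_\pm).
\]
So $\alg(x_+)\ne\alg(x_-)$, and $\alg\notin\Br\Q$. By
Proposition~\ref{prop:upper}, $\Br X/\Br\Q$ has order $2$ and is
generated by $\alg$.

When $q=p$, choose any local points at the places other than $p$. One
of $x_+,x_-\in X(\Q_p)$ completes them to an adelic point at which the
invariants of $\alg$ sum to zero. That point lies in
$X(\ad_\Q)^{\Br}$.
\end{proof}

\section{A counterexample}\label{sec:ex}

For $x^4+y^4+z^4=0$ over $\F_3$, the only good vector is $(1,1,1)$, so
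only one sign occurs. This case is missing from the exceptions in
\cite[Lemma~2.3]{B}, and it can produce an obstruction.

\begin{proposition}
The surface
\[
X\colon\ 289X_0^4-14X_1^4+13X_2^4+2184X_3^4=0
\]
satisfies conditions (\ref{c:loc})--(\ref{c:p}) of
Theorem~\ref{thm:main} with $p=3$, and $X(\ad_\Q)^{\Br}=\emptyset$.
\end{proposition}

\begin{proof}
We have $289=17^2$ and $2184=2^3\cdot3\cdot7\cdot13$, so
(\ref{c:p}) holds. Modulo $4$, the valuations of $a^e$ at $3,7,13,17$
are $e_3$, $e_1+e_3$, $e_2+e_3$, $2e_0$. The first three determine $e$,
so $|H|=256$ and $2,5\notin H$. To obtain $3$ we would need
$e=(1,-1,-1,1)$, which has the wrong valuation at $17$. So $3\notin H$.

The points $[\xi:1:1:0]$ with $17\xi^2=\pm1$ show that $X$ is soluble
over $\R$, $\Q_2$, $\Q_{13}$ and every $\Q_\ell$ with
$\ell\equiv3\pmod4$. For $\ell\ge37$ the smooth genus $3$ curve $X_0=0$
has an $\F_\ell$-point, by Hasse--Weil. Modulo $5$, $17$ and $29$ there
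are the smooth points $[1:1:0:0]$, $[0:3:2:1]$ and $[4:1:0:1]$
respectively. Hensel's lemma now gives (\ref{c:loc}).

Here $\theta=-3\cdot6188^2$. Put
\[
f=17X_0^2+14X_1^2+13X_2^2,\qquad f'=-17X_0^2+14X_1^2-13X_2^2 .
\]
Lemma~\ref{lem:alg}, with $y=(1/17,-1,1,0)$, shows that
$\alg=(-3,f/X_0^2)\in\Br X$. On $X$ we have
\begin{equation}\label{eq:id}
ff'=13\bigl((17X_0^2-X_2^2)^2+3(28X_3^2)^2\bigr).
\end{equation}
By continuity it suffices to evaluate $\alg$ at local points with
$X_0ff'\ne0$. At a prime $\ell$ we use primitive coordinates in
$\Z_\ell$.

The invariant is $0$ over $\R$, since $f>0$. It is $0$ at
$\ell\equiv1\pmod3$, since $-3$ is then a square. If
$\ell\equiv2\pmod3$, then $\Q_\ell(\sqrt{-3})$ is the unramified
quadratic extension, so the invariant is $0$ provided that $v_\ell(f)$
is even. For $\ell=2$, the equation of $X$ modulo $16$ forces
$X_0,X_1,X_2$ to be odd, so $f\equiv4\pmod8$. For odd
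$\ell\equiv2\pmod3$, the right side of~\eqref{eq:id} has even
valuation. If $v_\ell(f)$ were odd, then $\ell$ would divide $f$ and
$f'$, and by~\eqref{eq:id} also $17X_0^2-X_2^2$ and $X_3$. It would
then divide $X_1$ and $X_2$. Hence $\ell^4\mid289X_0^4$, so
$\ell\mid X_0$, contrary to primitivity.

Finally, at $3$ the equation forces $X_0,X_1,X_2$ to be units. So
$f\equiv2\pmod3$, and the invariant is $\frac12$. The invariants
therefore sum to $\frac12$ at every adelic point.
\end{proof}

\end{document}
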